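# Rigorous study of local persistence in the critical contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local persistence probability $P_l(t)$ of the critical contact process is studied analytically. For the nearest-neighbor model in high dimensions, and for sufficiently spread-out models in every dimension $d>4$, we prove that $P_l(t)=t^{-\theta_l+o(1)}$ and obtain an exact formula for $\theta_l$. On the hypercubic lattice it gives $\theta_l=1+1/(4d)+o(1/d)$, so the exponent depends on the dimension and exceeds its mean-field value. At fixed $d>4$ it also depends on the interaction range, and is therefore not universal. In one dimension we prove that $P_l(t)\le C/t$. In every dimension, the initial density changes $P_l(t)$ only by a bounded factor.

## I. Introduction

The local persistence $P_l(t)$ is the probability that a given site has not changed its state up to time $t$. In many scale-invariant systems it decays as $t^{-\theta_l}$, with an exponent that is not fixed by the usual critical exponents [1]. Since $P_l$ involves the whole history of the system, exact results such as Ref. [2] are rare.

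For directed percolation (DP), the main findings are the following.

- (i) Hinrichsen and Koduvely [3] measured $\theta_l\approx1.5$ in $d=1$ and saw no dependence on the initial density.
- (ii) Albano and Muñoz [4] simulated the contact process and reported $\theta_l\approx1.50,\ 1.50,\ 1.33,\ 1.15$ for $d=1,2,3,4$. The first two values suggested super-universality.
- (iii) Fuchs, Schelter, Ginelli and Hinrichsen [5] found strong corrections to scaling and rejected that suggestion. Their mean-field approximation gives $\theta_l=1$ for the contact process, and they argued that $\theta_l$ is non-universal for $d>4$.
- (iv) Grassberger [6] obtained $1.5167(7)$ and $1.611(7)$ for site DP in $d=1,2$, and dimension-dependent values for $d=5,6,7$.

These results rest on simulations and mean-field approximations. To our knowledge, the literature contains no proof that the exponent exists in any finite dimension, and no controlled correction to its mean-field value.

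This paper supplies both above the upper critical dimension, together with bounds in low dimensions. Mean-field behavior of bulk quantities was established by Sakai [7] and by van der Hofstad and Sakai [8]. The $1/t$ asymptotics of the survival probability of the spread-out model is due to van der Hofstad and Holmes [9]. We derive the bulk estimates again, because we need the nearest-neighbor model and a computable amplitude. Infinite invariant measures and their dual harmonic functions are used as in the work of Swart [10].

Section II describes the model and the tools. Section III defines the persistence and treats the initial condition. Section IV states, proves and discusses the main results, and Section V concludes.

## II. The contact process and the graphical method

Let $D$ be a finite-range probability distribution on $\mathbb Z^d$ with $D(0)=0$ and $D(x)=D(-x)$. An active site $x$ becomes inactive at rate $1$ and activates $y$ at rate $\lambda D(y-x)$. We take $\lambda=\lambda_c$, except in Sec. IV E. Two families are of particular interest:

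- **NN:** $D$ is uniform on the $2d$ nearest neighbors, and $d\to\infty$.
- **SO:** $D$ is uniform on $[-L,L]^d\setminus\{0\}$, with $d\ge5$ fixed and $L\to\infty$.

The small parameter is $\beta=\|D\|_2^2$, the inverse number of neighbors. In both families $\lambda_c\to1$ as $\beta\to0$ [11].

We use the graphical representation, with its additivity, self-duality, and FKG and BK inequalities [12]. An arrow $\to$ denotes connection by an open path. A site $x$ stands for $(x,0)$, and $x\to t$ means that $x$ is connected to the level $\mathbb Z^d\times\{t\}$. Let $\xi^A_t$ be the active set started from $A$, and put $\xi_t=\xi_t^{\{0\}}$ and $\eta_t=\xi_t^{\mathbb Z^d}$. Define

$$\tau_t(x)=\mathbb P(x\in\xi_t),\qquad \kappa_t=\|D*\tau_t\|_2,\qquad N(t)=\mathbb E|\xi_t|,\qquad \rho(t)=\mathbb P(0\to t)=\mathbb P(0\in\eta_t).$$

At criticality $\rho(t)\to0$ [13]. Also $N(t)\ge1$, since otherwise submultiplicativity would give extinction slightly above $\lambda_c$.

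For space-time sets $X\subset Y$ and a target $H$,

$$\mathbb P(x\to H\mid Y\not\to H)\le\mathbb P(x\to H\mid X\not\to H).\tag{1}$$

This is the directed version of Theorem 1.1 of van den Berg, Häggström and Kahn [14], applied to the time-reversed graph with $H$ merged into one vertex. It passes to continuous time by the usual discretization [15].

The tree-graph bound [16] reads, for $x\ne y$,

$$\mathbb P(x,y\in\xi_t)\le\lambda\int_0^t du\sum_z\tau_{t-u}(z)\big[\tau_u(x-z)(D*\tau_u)(y-z)+(x\leftrightarrow y)\big].\tag{2}$$

Put $W_u=2\lambda\,D*\tau_u*\tau_u$ and $G=\int_0^\infty W_u\,du$. Decomposing at the first meeting point, the probability that some path from $x$ to level $t$ meets an independent cluster of $y\neq x$ is at most

$$\int_0^tW_u(x-y)\,\rho(t-u)\,du.\tag{3}$$

By duality and BK, $\mathbb P(x,y\in\eta_t)$ is at most $\rho(t)^2$ plus the integral (3).

Our high-dimensional hypothesis, verified for both families in Sec. IV E, is

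$$\|\tau_t\|_2\le C(1+t)^{-1-a}\ \text{ for some }a>0,\qquad N^*:=\sup_tN(t)<2.\tag{H}$$

Let $K=\int_0^\infty\kappa_t\,dt$. Under (H), Eq. (2) and the Cauchy–Schwarz inequality give

$$\|W_u\|_\infty\le C(1+u)^{-2-2a},\qquad \|G\|_2\le2\lambda N^*K,\qquad \mathbb E|\xi_t|^2\le C(1+t),\qquad \rho(t)\ge \frac{c}{1+t}.\tag{4}$$

## III. Local persistence

Start with every site active except the origin. Let $P_l(t)$ be the probability that the origin is not activated up to time $t$, and let $h=-P_l'/P_l$ be its decay rate.

Let $\zeta_t$ be the process started from $\{0\}$ with the origin kept permanently active. Duality gives $P_l(t)=\mathbb P(\zeta_t=\{0\})$ [3,5,17]. It also shows that $S(t)=\mathbb E|\zeta_t|$ is the mean number of distinct sites visited by $\xi$ up to time $t$. With $I_s=\{0\}\times[0,s]$ and $H_t=(\mathbb Z^d\setminus\{0\})\times\{t\}$, the backward equation gives

$$h(t)=\lambda\sum_xD(x)\,\mathbb P(x\to H_t\mid I_t\not\to H_t).\tag{5}$$

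The law of $\zeta_t$ increases to that of a stationary, positively correlated set $\zeta$. Decomposing at the last exit from the origin,

$$\mathbb P(x\in\zeta)\le n(x):=\lambda\int_0^\infty(D*\tau_u)(x)\,du\quad(x\neq0),\qquad\|n\|_2\le\lambda K.\tag{6}$$

**Proposition 1.** *Let $P^{(p)}_l$ be the persistence when the other sites are initially active independently with probability $p>0$. In every dimension,*

$$P_l(t)\le P_l^{(p)}(t)\le C_pP_l(t),\qquad P_l(t)\le\Big(\int_0^t\rho(s)\,ds\Big)^{-1}.$$

*Proof.* By duality, $P_l^{(p)}(t)=\mathbb E(1-p)^{|\zeta_t|-1}\ge P_l(t)$. Choose $s$ with $\rho(s)\le p$. The Markov property and FKG give

$$P_l(t)\ge P_l(t+s)\ge P_l(s)\,\mathbb E(1-\rho(s))^{|\zeta_t|-1}\ge P_l(s)P_l^{(p)}(t).$$

For the second bound, consider the event that in $\eta$ the origin becomes inactive during $ds$ and stays so until $t$. By monotonicity its probability is at least $\rho(s)P_l(t)\,ds$. These events are disjoint for different $s$. ∎

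This proves the independence of the initial density observed in Refs. [3,4]. If $\rho\sim t^{-\delta}$, it also gives $\theta_l\ge1-\delta$.

## IV. Results and discussion

### A. Main results

The cluster seen from a typical active site is the random set $B_t\ni0$ defined by

$$\mathbb E\sum_{x\in\xi_t}F(\xi_t-x)=N(t)\,\mathbb EF(B_t).$$

**Theorem 1.** *Assume* (H). *Then $N(t)\to N_\infty$, and $B_t$ converges in law to a random set $B$. Let $B',B''$ be copies of $B$, with $B,B',B'',\zeta$ independent, and put*

$$b=\mathbb P(B\cap\zeta=\{0\}),$$

$$\sigma^2=N_\infty\Big[\mathbb P\big(B\cap(B'\cup B'')=\{0\}\big)+\lambda\sum_yD(y)\,\mathbb P\big(B\cap(y+(B'\cup B''))=\emptyset\big)\Big].$$

*Both numbers are positive, and $t\,h(t)\to\theta_l$, where*

$$\theta_l=\frac{2b}{\sigma^2}=\lim_{t\to\infty}\frac{\rho(t)\,S(t)}{N(t)}.\tag{7}$$

*In particular, $P_l(t)$ is regularly varying with index $-\theta_l$.*

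**Theorem 2.** *In both families* (H) *holds for small $\beta$, and*

$$\theta_l=1+\tfrac12Q+o(\beta),\qquad Q=\sum_{j\ge2}(j-1)D^{*j}(0),\qquad \beta\le Q\le C\beta.\tag{8}$$

*For the nearest-neighbor contact process,*

$$\theta_l=1+\frac1{4d}+o\Big(\frac1d\Big).\tag{9}$$

Thus $\theta_l>1$ while $\theta_l\to1$. The exponent takes infinitely many values as $d$ varies, and also as $L$ varies at any fixed $d\ge5$. Moreover $P_l$ is integrable, so $\zeta_t$ almost surely returns to $\{0\}$ only finitely often. The mean-field value $\theta_l=1$ would predict infinitely many returns.

**Theorem 3.** *For the nearest-neighbor process in $d=1$, let $r_t$ be the rightmost active site when starting from $(-\infty,0]$. Then*

$$P_l(t)\le(1+\mathbb Er_t^+)^{-2}\le C/t.$$

With the usual scaling $\mathbb Er_t^+\sim t^{1/z}$, the first inequality reads $\theta_l\ge2/z$. Numerically $2/z\approx1.265$ [6].

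### B. The cluster seen from a typical active site

Assume (H) in this subsection and the next. We consider measures on nonempty configurations $X\subset\mathbb Z^d$. Convergence refers to the events $\{X\cap\Lambda=A\}$, with $\Lambda$ finite and $A\neq\emptyset$. The density of a measure $\pi$ is $\pi(0\in X)$.

The measure $\mu_t=\sum_z\mathbb P(\xi^z_t\in\cdot)$ has density $N(t)$, and conditioning it on $0\in X$ gives the law of $B_t$. By Eq. (2), $\mathbb P(x\in B_t)\le N^*G(x)$ for $x\ne0$. Since $G$ and $n$ are square summable, independent sets of the types $B_t$ and $\zeta_s$ meet outside a ball of radius $R$ with a probability that vanishes uniformly as $R\to\infty$. Bounded functions of their intersections therefore pass to limits in law, a fact that we use repeatedly.

Call a sequence $t_j\to\infty$ *regular* if $s\rho(s)\le Ct_j\rho(t_j)$ for all $s\le t_j$. Lemma 3 will show that every sequence is regular.

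**Lemma 1.** *There is a translation-invariant stationary measure $\mu$ of density $1$ such that $\mu_t\to N_\infty\mu$. Along regular sequences, $\mathbb P(\eta_{t+u}\in\cdot)/\rho(t)\to\mu$ for each fixed $u\in\mathbb R$.*

*Proof.* Call a family $(\pi_u)_{u\in\mathbb R}$ of translation-invariant measures *admissible* if it evolves by the contact process, has bounded density, and satisfies $\pi_u(0,x\in X)\le CG(x)$ for $x\neq0$.

The quantities $\mu_t(X\cap A\ne\emptyset)=\mathbb E|\xi^A_t|$ are bounded by $N^*|A|$ and are Lipschitz in $t$. Hence every sequence $t_j\to\infty$ has a subsequence along which $\mu_{t_j+u}$ converges to an admissible family $\pi'_u$.

Let $\pi$ be any admissible family, and suppose that the density of $\pi_{-t_j}$ tends to $\alpha$. We claim that

$$\pi_u\le\alpha\,\pi'_u.\tag{10}$$

Run the process for a time $s=t_j+u$ from $X$, distributed as $\pi_{-t_j}$. Suppose that $\xi_s^X\cap\Lambda$ is nonempty and differs from $\xi^x_s\cap\Lambda$ for every $x\in X$. Then two of the latter sets are incomparable. So there are disjoint paths from distinct sites of $X$ to distinct sites $v,w\in\Lambda$. By BK, this event has measure at most

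$$C\sum_{v,w\in\Lambda}\sum_zG(z)\,(\tau_s*\tau_s)(z+v-w)\le C_\Lambda\|G\|_2\|\tau_s\|_2\to0.$$

Outside this event, a union bound over the single ancestor $x$ gives (10).

Pass to a subsequence along which the density of $\pi'_{-t_j}$ tends to some $\alpha'\in[1,2)$. By (10), $\alpha\pi'-\pi$ is admissible, and its density at time $-t_j$ tends to $\alpha(\alpha'-1)$. Iterating, the families

$$\pi^{(0)}=\pi,\qquad\pi^{(i+1)}=\alpha(\alpha'-1)^i\pi'-\pi^{(i)}$$

are all nonnegative, and they tend to zero. Summing the alternating series gives $\pi=(\alpha/\alpha')\pi'$.

All admissible families are therefore proportional. In particular, each time shift of $\pi'$ is a multiple of $\pi'$. Its density stays in $[1,2)$, so $\pi'$ is stationary. Let $\mu$ be its normalization to density $1$. Then $B_t$ converges in law to $B\sim\mu(\cdot\mid0\in X)$.

Define $M(A)=\mu(X\cap A\ne\emptyset)$. By duality and stationarity, $M$ is harmonic for the contact process, and $M(\{0\})=1$. Since $M(A)=\sum_{x\in A}\mathbb E\,|(x+B)\cap A|^{-1}$, we have $1=\mathbb EM(\xi_t)=N(t)\,\mathbb E|B_t\cap B'|^{-1}$. Hence $N(t)$ converges, and

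$$1/N_\infty=\mathbb E\,|B\cap B'|^{-1}.\tag{11}$$

Finally, Eqs. (3) and (4) give

$$\mathbb P(0,x\in\eta_t)\le\rho(t)^2+\rho(t/2)G(x)+Ct^{-1-2a}.$$

Along a regular sequence, every limit of $\mathbb P(\eta_{t+u}\in\cdot)/\rho(t)$ is thus admissible. Its density at $u=0$ is $1$, so it equals $\mu$. ∎

By duality, the last statement of the lemma says that

$$\mathbb P(A\to t+u)/\rho(t)\to M(A)\qquad\text{for finite }A.\tag{12}$$

The increments of $M$ are

$$\nabla_xM(A):=M(A\cup\{x\})-M(A)=\mathbb P\big((x+B')\cap A=\emptyset\big).$$

The last expression also makes sense for infinite $A$. In this notation,

$$\sigma^2=N_\infty\,\mathbb E\Big[(\nabla_0M(B\setminus\{0\}))^2+\lambda\sum_yD(y)(\nabla_yM(B))^2\Big].\tag{13}$$

Equation (11) gives $\mathbb P(B\cap B'=\{0\})\ge2/N_\infty-1>0$, so $\sigma^2>0$.

To see that $b>0$, note that stationarity gives $\mathbb P(x\in\zeta)\le\lambda/(1+\lambda)$ for $x\ne0$. Also $\sum_{x\in B}n(x)<\infty$ almost surely. Hence, by FKG,

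$$b\ge\mathbb E\prod_{x\in B\setminus\{0\}}\mathbb P(x\notin\zeta)>0.$$

### C. Screening and the proof of Theorem 1

**Lemma 2.** *Fix $R$. Along regular sequences, uniformly in finite $A$ and $x\notin A$,*

$$\Big|\frac{\mathbb P(x\to t\mid A\not\to t)}{\rho(t)}-\nabla_xM(A)\Big|\le o(1)+C\sum_{y\in A,\ |y-x|>R}G(y-x)+C|A|\,t^{-1-a}.$$

*Proof.* Let $A_R=\{y\in A:|y-x|\le R\}$. Up to translation there are finitely many possibilities for $A_R$. Replacing $\nabla_xM(A)$ by $\nabla_xM(A_R)$ costs at most the middle term. The upper bound then follows from (1) and (12):

$$\mathbb P(x\to t\mid A\not\to t)\le\mathbb P(x\to t\mid A_R\not\to t)=\rho(t)\,[\nabla_xM(A_R)+o(1)].$$

For the lower bound, let $\mathcal C_A$ be the space-time cluster of $A$. Let $\Phi(\mathcal C)$ be the probability that $x\to t$ by a path avoiding the set $\mathcal C$. Conditioning on $\mathcal C_A$, and applying FKG to two decreasing functions, gives

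$$\mathbb P(x\to t\mid A\not\to t)=\mathbb E[\Phi(\mathcal C_A)\mid A\not\to t]\ge\mathbb E\,\Phi(\mathcal C_A).$$

Since $\mathbb E\,\Phi(\mathcal C_{A_R})\ge\mathbb P(x\to t,\,A_R\not\to t)$, Eq. (3) yields

$$\mathbb E\,\Phi(\mathcal C_A)\ge\mathbb P(x\to t,\,A_R\not\to t)-\sum_{y\in A\setminus A_R}\int_0^tW_u(x-y)\rho(t-u)\,du.$$

The first term is $\rho(t)[\nabla_xM(A_R)+o(1)]$. By regularity, the range $u\le t/2$ of the integral contributes at most $C\rho(t)G(x-y)$. The remaining range contributes at most $Ct^{-2-2a}\int_0^t\rho\le C\rho(t)\,t^{-1-2a}\log t$. ∎

**Lemma 3.** $t\rho(t)\to2/\sigma^2$.

*Proof.* Put $\psi_t(A)=-\log\mathbb P(A\not\to t)$. For $x\notin A$,

$$\nabla_x\psi_t(A)=-\log[1-\mathbb P(x\to t\mid A\not\to t)],$$

which is at most $-\log(1-\rho(t))$ by FKG.

Let $T\to\infty$ along a regular sequence. Take $0\le r\le T/2$ and $t=T-r$, so that the times $t$ are regular too. The backward equation for $e^{-\psi}$ gives

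$$\frac{d}{dr}\mathbb E\,\psi_{T-r}(\xi_r)=\mathbb E\sum_{\text{jumps}}\text{rate}\times(e^{-\Delta}-1+\Delta),\tag{14}$$

where $\Delta$ is the change of $\psi_t$ in a jump from $\xi_r$.

Apply Lemma 2 to each $\Delta$ and sum over the sites of $\xi_r$. By (4) and the bound on $\mathbb P(y\in B_r)$, the error terms have total mean at most

$$o(1)+C\sum_{|y|>R'}G(y)^2+C(1+r)\,t^{-1-a},$$

where $R'$ is $R$ minus the range of $D$. This vanishes when $T\to\infty$ and then $R\to\infty$. By (13) and $B_r\to B$, the right side of (14) is $[\sigma^2/2+o(1)]\rho(t)^2$ as $r\to\infty$. It is $O(\rho(t)^2)$ for all $r$.

Next write $\psi_t(\xi_r)$ and $M(\xi_r)$ as telescoping sums, adding the sites of $\xi_r$ in lexicographic order. The same error estimate gives

$$\mathbb E\,\psi_t(\xi_r)=\rho(t)\,[\mathbb EM(\xi_r)+o(1)]=\rho(t)\,[1+o(1)].$$

Integrating (14), we obtain, uniformly in $T/2\le t\le T$,

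$$\rho(t)-\rho(T)=\frac{\sigma^2}2\int_t^T\rho(s)^2ds+o\big(\rho(T)+T\rho(T)^2\big).\tag{15}$$

Suppose that $t\rho(t)$ is unbounded. Choose times $T$ with $T\rho(T)=\max_{s\le T}s\rho(s)\to\infty$, which form a regular sequence. For $t=T/2$, the left side of (15) is at most $\rho(T)$. The right side is at least $cT\rho(T)^2$, a contradiction.

So $\rho(t)\asymp1/t$, and every sequence is regular. By (15), each subsequential limit $y(s)$ of the monotone functions $T\rho(sT)$ solves $y'=-\sigma^2y^2/2$ on $(0,\infty)$. It also satisfies $y(s)\asymp1/s$, which forces $y(s)=2/(\sigma^2s)$. ∎

**Lemma 4.** $h(t)/\rho(t)\to b$.

*Proof.* We repeat the argument of Lemma 2 in Eq. (5), with $I_t$ and $I_R$ in place of $A$ and $A_R$. By (1),

$$\mathbb P(x\to H_t\mid I_t\not\to H_t)\le\mathbb P(x\to H_t\mid I_R\not\to H_t).$$

The FKG argument gives the lower bound $\mathbb P(x\to H_t,\,I_R\not\to H_t)-\mathcal E$. Here $\mathcal E$ is the probability that a path from $x$ to level $t$ meets an independent cluster of $I_t\setminus I_R$. By (6), the one-point function of that cluster has $\ell^2$ norm at most $1+\lambda K$ at each time. Decomposing at the first meeting point,

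$$\mathcal E\le\tau_R(x)\rho(t-R)+C\int_R^t\|\tau_u\|_2\,\rho(t-u)\,du\le C\rho(t)\,(R^{-a}+t^{-a}\log t).$$

For fixed $R$ we have $\mathbb P(I_R\not\to H_t)\to1$. Replacing $H_t$ by the whole level changes the probabilities involving $x$ and $I_R$ by at most $C_R\|\tau_{t-R}\|_2=o(\rho(t))$. The Markov property at time $R$ and Eq. (12) then give

$$\frac{\lambda}{\rho(t)}\sum_xD(x)\,\mathbb P(x\to H_t,\,I_R\not\to H_t)\ \to\ \lambda\sum_xD(x)\,\mathbb E[M(\zeta_R\cup\xi^x_R)-M(\zeta_R)].$$

By the backward equation, the limit is $\frac d{dR}\mathbb EM(\zeta_R)$. We evaluate this derivative with the forward equation. Since $M$ is harmonic, only the suppressed deactivation of the origin contributes:

$$\frac d{dR}\mathbb EM(\zeta_R)=\mathbb E[M(\zeta_R)-M(\zeta_R\setminus\{0\})]=\mathbb P(B\cap\zeta_R=\{0\}).$$

This tends to $b$ as $R\to\infty$. ∎

Lemmas 3 and 4 give $t\,h(t)\to2b/\sigma^2$. To obtain the second expression in (7), differentiate $s\mapsto\mathbb E\,\mu_{t-s}(X\cap\zeta_s\ne\emptyset)$ in the same way. This gives

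$$S(t)=N(t)+\int_0^tN(t-s)\,\mathbb P(B_{t-s}\cap\zeta_s=\{0\})\,ds\sim N_\infty\,b\,t.$$

Theorem 1 follows. ∎

### D. The correction to mean field

Both families satisfy, for small $\beta$, the random-walk estimate

$$\int\hat D^2(1-\hat D^2)^{-9/4}\le C\beta,\tag{16}$$

where integrals are normalized averages over $k\in[-\pi,\pi]^d$.

For SO, this follows from the standard bound $1-\hat D^2\ge c\min(1,L^2|k|^2)$ and $d>9/2$. For NN, use Cauchy–Schwarz and $\int\hat D^4\le3\beta^2$. The remaining integral $\int(1-\hat D^2)^{-9/2}$ is finite for $d\ge10$. It is non-increasing in $d$, being the mean of a convex function of an average of $d$ independent, identically distributed variables.

Equation (16) implies $\|D^{*j}\|_2\le C\sqrt\beta\,j^{-9/8}$. With $g=\sum_{j\ge1}D^{*j}$, it follows that $Q=\|g\|_2^2\asymp\beta$. For NN, Cauchy–Schwarz similarly gives $Q=\int\hat D^2(1-\hat D)^{-2}=\beta+O(\beta^{3/2})$. Thus (9) follows from (8).

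The next proposition is proved in Sec. IV E.

**Proposition 2.** *As $\beta\to0$, $N^*=1+o(1)$ and $\kappa_t\le C\sqrt\beta\,(1+t)^{-\gamma}$, with $\gamma=1.08$.*

It implies (H), because

$$\|\tau_t\|_2\le e^{-t}+\lambda\int_0^te^{-(t-s)}\kappa_s\,ds.\tag{17}$$

It also gives $K=O(\sqrt\beta)$. We now prove Eq. (8).

For a random set $U$, put $f_U(x)=\mathbb P(x\in U)$ and $f^{(2)}_U(x,y)=\mathbb P(x,y\in U)$ for distinct nonzero sites. Set both functions to zero otherwise. Call $U$ *dilute* if $\|f_U\|_2=O(\sqrt\beta)$ and $\|f_U^{(2)}\|_2=O(\beta)$.

*Step 1: $B$ and $\zeta$ are dilute.* The one-point bounds follow from (4) and (6).

Three sites of $\xi_t$ are joined by a binary tree of disjoint paths. Let the two branch points have ages $u$ and $u+v$. After summing over the root and the older branch point, the tree contributes, up to permutations of the sites, at most

$$C\sum_z\tau_u(x_1-z)\,(D*\tau_u)(x_2-z)\,(D*\tau_v*\tau_{u+v})(x_3-z).$$

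Set $x_1=0$ and apply Minkowski's inequality to the sum over $z$. The $\ell^2$ norm in $(x_2,x_3)$ is at most $C\kappa_u\kappa_{u+v}$. Integration over $u$ and $v$ gives $\|f_B^{(2)}\|_2\le CK^2$.

Two paths from the source of $\zeta$ are either disjoint or branch away from the origin. So $f_\zeta^{(2)}(x,y)$ is at most $n(x)n(y)$ plus the right side of (2), with $t=\infty$ and $n$ in place of $\tau_{t-u}$. Its norm is again at most $CK^2$.

*Step 2: $\|f_U-g\|_2=o(\sqrt\beta)$ for $U=B$ and $U=\zeta$.* In both cases stationarity gives

$$f_U(x)=\lambda\sum_yD(x-y)\,\mathbb P(y\in U,\ x\notin U),\qquad x\ne0.$$

For $B$, this comes from applying the generator to the event $\{0,x\in X\}$ and using reflection symmetry. By diluteness, $f_U=\lambda D+\lambda D*f_U+O(\beta)$ in $\ell^2$. Iterating $j$ times,

$$f_U=\sum_{i\le j}\lambda^iD^{*i}+\lambda^jD^{*j}*f_U+O_j(\beta).$$

Split the time integral in $G$ or $n$ at a time $T$. Proposition 2 gives

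$$\|D^{*j}*f_U\|_2\le C\sqrt\beta\,(Tj^{-9/8}+T^{1-\gamma}).$$

The claim follows by letting $\beta\to0$, then $j\to\infty$, and then $T\to\infty$.

*Step 3: inclusion–exclusion.* Let $U$ be dilute and independent of $B',B''$. Let $Z'$ and $Z''$ count the nonzero sites of $U\cap B'$ and $U\cap B''$. By Cauchy–Schwarz,

$$\mathbb EZ'=\langle f_U,f_B\rangle,\qquad\mathbb EZ'(Z'-1)=O(\beta^2),\qquad\mathbb EZ'Z''=O(\beta^{3/2}).$$

Take $U=\zeta$ or $U=B$, and use Step 2 and Eq. (11). Up to errors $o(\beta)$,

$$b=1-Q,\qquad N_\infty=1+\tfrac12Q,$$

$$\mathbb E\nabla_0M(B\setminus\{0\})=1-Q,\qquad\mathbb E(\nabla_0M(B\setminus\{0\}))^2=1-2Q.$$

It remains to evaluate the birth term of (13). Draw $y$ independently from $D$, and put $U=B-y$ and $Y=\nabla_yM(B)$. Off the origin, $f_U=D+D*f_B$, which equals $g+o(\sqrt\beta)$ in $\ell^2$. For all $x\ne x'$, including the origin,

$$\mathbb P(x,x'\in U)\le D(x)f_B(x'-x)+D(x')f_B(x-x')+\sum_yD(y)f_B^{(2)}(x+y,x'+y).$$

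The right side has $\ell^2$ norm $O(\beta)$. Thus $U$ is dilute and $\mathbb E[Z';\,0\in U]=O(\beta^{3/2})$. Consequently,

$$\mathbb E\,Y(1-Y)=\mathbb P(0\notin U,\ Z''=0,\ Z'\ge1)=Q+o(\beta).$$

Harmonicity of $M$, averaged over $\xi_t$ as $t\to\infty$, gives $\lambda\mathbb EY=\mathbb E\nabla_0M(B\setminus\{0\})$. Hence $\lambda\mathbb EY^2=1-2Q+o(\beta)$, and

$$\sigma^2=(1+\tfrac12Q)(2-4Q)+o(\beta)=2-3Q+o(\beta).$$

Therefore

$$\theta_l=\frac{1-Q}{1-\frac32Q}+o(\beta)=1+\tfrac12Q+o(\beta),$$

which is Eq. (8). ∎

The sign of the correction results from two competing effects. Activity is depleted near a persistent site, as anticipated in Ref. [5], and this lowers $h/\rho$ by a fraction $Q$. However, correlations also slow the bulk decay and raise the amplitude of $\rho(t)$ by a fraction $3Q/2$. The second effect is the larger one.

As a check, stationarity of the density gives $1=\lambda_c(1-\langle D,f_B\rangle)$. Step 2 then reproduces the known expansion $\lambda_c=1+\sum_{j\ge2}D^{*j}(0)+o(\beta)$ [18].

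### E. Proof of Proposition 2

For SO, stronger bounds are known [8]. The following argument treats both families. It uses the continuity method of the lace expansion [19] and, like Ref. [20], replaces the expansion itself by a single inclusion–exclusion step.

Let $1/2\le\lambda<\lambda_c$. The decay rate $m=-\lim t^{-1}\log N(t)\le1$ is positive [15] and continuous in $\lambda$ [10]. A tilde denotes multiplication by $e^{mt}$. Thus $\tilde N\ge1$ by submultiplicativity, and $\tilde N$ grows subexponentially. Put

$$F(\lambda)=\beta^{-1/2}\sup_t\,(1+t)^\gamma e^{mt/2}\kappa_t.$$

This function is continuous, since the expression under the supremum decays exponentially, locally uniformly in $\lambda$. Domination by a branching random walk and Eq. (16) give $F(1/2)\le C$.

Assume that $F(\lambda)\le F_0$. We show that, for $\beta$ small depending on $F_0$,

$$\tilde N\le1+o(1),\qquad\tilde\kappa_t\le C_0\sqrt\beta\,(1+t)^{-\gamma},\tag{18}$$

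with $C_0$ independent of $F_0$. Taking $F_0>\max(C,C_0)$, continuity then gives (18) for all $\lambda\in[1/2,\lambda_c)$. The proposition follows as $\lambda\uparrow\lambda_c$.

*Step 1: the mean population.* Put $\Pi_{s,t}=\tau_s*\tau_t-\tau_{s+t}\ge0$. This is at most the expected number of pairs of sites at time $s$ that both lie on paths between the two endpoints. Applying (2) and its time reverse gives

$$\Pi_{s,t}\le\lambda^2\int_0^sdu\int_0^tdv\ \tau_{s-u}*J_{u,v}*\tau_{t-v},\tag{19}$$

where $J_{u,v}=(D*\chi)^2+\chi\cdot(D*D*\chi)$ and $\chi=\tau_u*\tau_v$. We have

$$e^{m(u+v)}\|J_{u,v}\|_1=2e^{m(u+v)}\|D*\chi\|_2^2\le2\tilde N(u\wedge v)^2F_0^2\,\beta\,(1+u\vee v)^{-2\gamma}.$$

The last factor is integrable over $u$ and $v$. Write $\tilde\Pi_{s,t}=e^{m(s+t)}\Pi_{s,t}$. If $\tilde N\le2$ on $[0,s]$, it follows that $\|\tilde\Pi_{s,t}\|_1\le o(1)\max_{[0,t]}\tilde N$.

Suppose that $\tilde N$ first reaches $1+\epsilon\le2$ at time $s$. Then, for every $t$,

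$$\max_{[0,t+s]}\tilde N\ge(1+\epsilon-o(1))\max_{[0,t]}\tilde N.$$

This forces exponential growth, which is impossible. Hence $\tilde N\le1+o(1)$ and $\|\tilde\Pi_{s,t}\|_1=o(1)$, uniformly in $s$ and $t$.

*Step 2: decay of Fourier modes.* Fix $k\neq0$ and define

$$\phi(x)=1-\cos k\cdot x,\qquad\omega=1-\hat D(k),\qquad\Omega_t=\sum_x\tilde\tau_t(x)\phi(x),\qquad\Omega_t^*=\max_{s\le t}\Omega_s.$$

Since $\tau_1\ge cD$, we have $\Omega_1\ge c\omega$. For $t\ge1$ and $s\le t$, we claim that $\sum_x\tilde\Pi_{s,s}\phi\le o(1)\,\Omega_t^*$.

Use $\phi(x+y)\le2\phi(x)+2\phi(y)$ in (19). When $\phi$ falls on an outer factor, the bound of Step 1 applies. When it falls on $J_{u,v}$, place it and the tilt on one factor of $J_{u,v}$, whose sum is then at most $C\Omega_t^*$. Bound the other factor, using (17), by

$$\|D*\chi\|_\infty\le C\kappa_{(u\vee v)/2}\,\|\tau_{(u\vee v)/2}\|_2=o(1)\,(1+u\vee v)^{-2\gamma}.$$

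Integration over $u$ and $v$ proves the claim.

The Fourier transform of $\tilde\tau_s$ at $k$ is $A_s=\tilde N(s)-\Omega_s$. Therefore

$$\Omega_{2s}\ge\Omega_s(2-\Omega_s)-o(1)\,\Omega^*_t.$$

As long as $\Omega_t^*\le1/20$, this gives $\Omega^*_{2t}\ge2^{0.96}\,\Omega_t^*$, because $2^{0.96}<1.95$. Hence $\Omega_s=1/20$ for some $s\le C\omega^{-1/0.96}$.

For this $s$ we have $0\le A_s\le0.96$. Step 1 then gives $|A_{s+t}|\le0.96\,|A_t|+o(1)$ for all $t$. It follows that $|A_t|\le1/4$ whenever $\omega\ge Ct^{-0.96}$, with $C$ independent of $F_0$.

*Step 3: closing the bound.* For $t\ge1$, the inequality $\tau_{2t}\le\tau_t*\tau_t$, Parseval's identity and (16) give

$$\tilde\kappa_{2t}^2\le\int\hat D^2A_t^4\le\frac{\tilde\kappa_t^2}{16}+2\int_{\omega\le Ct^{-0.96}}\hat D^2\le\frac{\tilde\kappa_t^2}{16}+C\beta\,t^{-2\gamma},$$

since $0.96\times9/4=2\gamma$. We have $\tilde\kappa_t\le2\sqrt\beta$ for all $t$, and $2^{2\gamma}<16$. Induction over dyadic time intervals proves (18). ∎

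### F. One dimension

*Proof of Theorem 3.* The two half-lines evolve independently until the origin is activated. Hence $P_l(t)=p(t)^2$, where $p(t)=\mathbb P(\bar r_t=0)$ and $\bar r_t=\max_{s\le t}r_s$.

When the edge first reaches $j\ge0$, the active set lies in $(-\infty,j]$. Monotonicity and the strong Markov property give $\mathbb P(\bar r_t=j)\ge\mathbb P(\bar r_t\ge j)\,p(t)$. Summing over $j$ gives $1\ge p(t)(1+\mathbb E\bar r_t)$, which proves the first inequality.

It remains to show that $\mathbb Er_t^+\ge c\sqrt t$ for large $t$. We use Durrett's lemma [21]. Let $r_u^A$ be the edge started from $A$. For infinite $A\subset(-\infty,x-1]$, additivity gives

$$r_u^{A\cup\{x\}}-r_u^A\ge r_u^{(-\infty,x]}-r_u^{(-\infty,x-1]},$$

and the right side has mean $1$.

Consider the martingale $s\mapsto\mathbb E[r_t\mid\mathcal F_s]$, where $\mathcal F_s$ is the history up to time $s$. By the lemma, it jumps by at least $1$ whenever the edge advances. These advances form a Poisson process of rate $\lambda/2$, so the quadratic variation $V$ at time $t$ is at least a Poisson variable of mean $\lambda t/2$.

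Burkholder's inequality [22] states that $x\,\mathbb P(\sqrt V>x)\le3\,\mathbb E|r_t-\mathbb Er_t|$. Choosing $x^2=\lambda t/4$ gives $\mathbb E|r_t-\mathbb Er_t|\ge c\sqrt t$.

Finally, $\mathbb Er_t\ge0$, because the critical edge speed $\inf_t\mathbb Er_t/t$ is zero [12]. Thus $\mathbb Er_t^+\ge\frac12\mathbb E|r_t-\mathbb Er_t|\ge c\sqrt t$. ∎

## V. Conclusions

The local persistence exponent of the critical contact process exists in the high-dimensional regime and is given exactly by Eq. (7). It equals the limiting ratio of the mean number of visited sites, $S(t)$, to the mean size $N(t)/\rho(t)$ of a surviving cluster. Under (H), it can therefore be measured in single-seed simulations, without sampling persistent sites.

The expansion (8) proves the non-universality proposed in Ref. [5] and determines the sign and size of the leading correction. In particular, $\theta_l=1+1/(4d)+o(1/d)$ for the model simulated in Ref. [4]. The approach to $1$ from above agrees qualitatively with Grassberger's data for site DP [6]. In one dimension, Theorem 3 gives $\theta_l\ge1$ whenever the exponent exists, and Proposition 1 settles the role of the initial density in all dimensions.

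Several questions remain open here. We have not computed the dimension above which (H) holds for the nearest-neighbor model. For $d\le4$ we obtain only upper bounds on $P_l(t)$. The existence of $\theta_l$ in those dimensions is not proved, and the difference between its values in $d=1$ and $d=2$ still rests on the simulations of Refs. [5,6].
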